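\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\htopol}{h_{\mathrm{top}}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cQ}{{\mathscr Q}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}

\begin{document}

\title[Skew group rings and entropy]{Skew group rings, point modules, bounded orbit equivalence, and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, for actions of finitely generated groups of subexponential growth on totally
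disconnected compact metrizable spaces with torsion-free point stabilizers, topological entropy is
determined by the isomorphism class of the skew group ring over an arbitrary field.
The isomorphism need not respect the diagonal, a grading, an involution, or a norm.
We show more precisely that it induces a bijection between the ergodic measures of positive entropy,
and that corresponding measures are boundedly stably orbit equivalent and have the same entropy.
The main step is a coding argument by which positive entropy forces each of the two diagonals
to act diagonalizably on almost every point module of the other.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A group action can be converted into an algebra in several ways, and a basic problem in each case is
to determine how much of the dynamics survives. Entropy is a classical test.
It does not survive the passage to von Neumann algebras, since by Connes's theorem all free ergodic p.m.p.\ actions
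of countably infinite amenable groups give rise to the same factor \cite{Con76}.
Nor does it survive the passage to C$^*$-algebras. Giordano, Putnam, and Skau proved that
the C$^*$-crossed product of a minimal homeomorphism of the Cantor set records exactly its
strong orbit equivalence class \cite{GPS95}, and Boyle and Handelman showed that a single such class
can contain homeomorphisms of every entropy \cite{BoyHan94}.

For an action $\Gamma\curvearrowright X$ on a totally disconnected compact space there is a smaller algebra,
which can be formed over any field $K$. This is the {\it skew group ring} $K[X\rtimes\Gamma ]$ generated by the group
together with the locally constant $K$-valued functions on $X$. It is also known as the algebraic crossed product, or as
the Steinberg algebra of the transformation groupoid \cite{Ste10}. Nekrashevych used these rings to construct
finitely generated simple algebras, and showed that for a minimal $\Z$-subshift with complexity function $p$
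the growth of the algebra is equivalent to $np(n)$ \cite{Nek16}. Growth thus tells zero entropy from positive entropy
in this case. It does not detect the value of the entropy, as it is only defined up to a linear change of variable.

Much more is known if one is also given the {\it diagonal}, i.e., the subalgebra of functions.
For topologically free actions a diagonal-preserving isomorphism of skew group rings yields an isomorphism
of the groupoids \cite{ABHS17,CarRou18,Ste19}, and so a continuous orbit equivalence \cite{Li18}.
Austin proved that measure entropy is preserved by bounded orbit equivalence between free ergodic actions of finitely generated
amenable groups \cite{Aus16}, and Kerr and Tucker-Drob obtained the corresponding statement for topological entropy and continuous orbit equivalence
of topologically free actions when the groups are not virtually cyclic \cite{KerTuc23} (see \cite{KerLi21} for further developments).
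In these situations the ring and its diagonal together determine the entropy.
The isomorphism problem for Steinberg algebras asks what can be recovered from the ring alone. Its best known instance
is the conjecture of Abrams and Tomforde on Leavitt path algebras \cite{AbrTom11}.
Rigidity theorems without a diagonal are available for $\ell^1$-crossed products, where one can exploit the norm \cite{GarRol26},
but an abstract algebra offers no evident way of locating the functions, and an inner automorphism can already move them.

In this paper we settle the entropy case of this problem for groups of subexponential growth.
Suppose that $\Gamma$ and $\Lambda$ are infinite finitely generated groups of subexponential growth,
and that $\Gamma\curvearrowright X$ and $\Lambda\curvearrowright Y$ are actions on totally disconnected compact metrizable spaces
with torsion-free point stabilizers. This covers all free actions and all actions of torsion-free groups.
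We prove in Theorem~\ref{T-main} that, for every field $K$,
\[
K[X\rtimes\Gamma ] \cong K[Y\rtimes\Lambda ] \quad\Longrightarrow\quad \htopol (\Gamma ,X) = \htopol (\Lambda ,Y) .
\]
No minimality or expansivity is required, the entropy may be infinite, and the characteristic of $K$ is arbitrary.
The isomorphism in fact matches up the ergodic measures of positive entropy on the two sides, and matched measures are
boundedly stably orbit equivalent and have equal entropy.
It follows for instance that when the entropy is finite and nonzero the matrix algebras of different sizes over $K[X\rtimes\Gamma ]$
are pairwise nonisomorphic (Corollary~\ref{C-matrix}).

The proof starts from the relation which pairs $x\in X$ with $y\in Y$ when the product $1_V 1_U$ of indicator functions
is nonzero for all clopen neighborhoods $U$ of $x$ and $V$ of $y$. This relation need not be the graph of a map, but it has
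two useful properties (Lemma~\ref{L-arrow}):
\begin{enumerate}[label=(\roman*)]
\item a bounded move of $x$ can be followed by a bounded move of $y$,
\item given $y$, the number of possible names of $x$ along a path is subexponential in the length of the path.
\end{enumerate}
The second comes from a dimension count like the one that relates complexity to growth in \cite{Nek16}.
Going from $X$ to $Y$ and back produces a relation on $X$ with the same two properties.
In Theorem~\ref{T-finite} we show that if such a relation pairs a typical point with infinitely many points of its own orbit
then the entropy is zero, because the whole name of the point can be reconstructed from a random set of
coordinates of small density. To keep the cost of locating the partners low we record their positions only at widely spaced
points along a spanning tree, as is done for cocycles in \cite{Aus16} and in Section~7 of \cite{KerTuc23}.
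Under positive entropy it follows that almost every point module of one action is a point module of the other
(Proposition~\ref{P-module}). From there we pass to a stable orbit equivalence, in what may be regarded as an algebraic counterpart of Popa's
intertwining criterion for Cartan subalgebras \cite{Pop06}, and conclude with Austin's theorem.

The assumption on stabilizers cannot be dropped (Example~\ref{E-torsion}). Subexponential growth is used in (ii),
which can fail without it, and we do not settle the case of amenable groups of exponential growth (Question~\ref{Q-exp}).
We also do not claim that the two actions are continuously orbit equivalent.

\section{Skew group rings and bounded orbit equivalence}\label{S-prelim}

We fix a field $K$ for the rest of the paper. Spaces are nonempty, compact, metrizable, and totally disconnected.
Acting groups are infinite and finitely generated, and act by homeomorphisms.
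Each group is equipped with a finite symmetric generating set containing the identity, which in the case of $\Gamma$ is called $S$.
We write $|g|$ for word length, $d(g,k) = |gk^{-1}|$ for the right-invariant word metric, and $B_r$ for the ball of radius $r$ about
the identity, adding a superscript when the group needs to be specified.

A group has {\it subexponential growth} if $r^{-1}\log |B_r| \to 0$. In that case
$\liminf_{r} |B_{r+k}|/|B_r| = 1$ for every $k$, and so there are radii $\rho_1 < \rho_2 < \dots$ with
\begin{equation}\label{E-balls}
|B_{\rho_k + k}|/|B_{\rho_k}| \to 1 .
\end{equation}
In particular the balls $B_{\rho_k}$ form a F{\o}lner sequence.

Let $\Gamma\curvearrowright X$ be an action of an amenable group. For a finite partition $\cP$ of $X$ and a finite set $F\subseteq\Gamma$
we put $\cP^F = \bigvee_{g\in F} g^{-1}\cP$. If $\mu$ is an invariant Borel probability measure then $h_\mu (\cP )$ is the limit of
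$H_\mu (\cP^F )/|F|$ along any F{\o}lner sequence, and the entropy $h_\mu$ of the action is the supremum of $h_\mu (\cP )$ over the clopen partitions.
By the variational principle and the ergodic decomposition, $\htopol (\Gamma ,X)$ is the supremum of $h_\mu$ over the ergodic measures $\mu$.
A general reference for entropy is Chapter~9 of \cite{KerLi16}.

Write $C(X,K)$ for the algebra of locally constant functions $X\to K$.

\begin{definition}
The {\it skew group ring} $K[X\rtimes\Gamma ]$ is the $K$-algebra of finite formal sums $\sum_g u_g f_g$ with $f_g \in C(X,K)$,
where $u_g u_k = u_{gk}$ and $u_g f u_g^{-1} = f\circ g^{-1}$.
The {\it point module} $M_x$ at $x\in X$ is the left module with basis $(\delta_g )_{g\in\Gamma}$ given by
$u_k \delta_g = \delta_{kg}$ and $f\delta_g = f(gx)\delta_g$.
\end{definition}

Thus $u_g 1_U u_g^{-1} = 1_{gU}$ for clopen sets $U$, and every element can equally well be written with its coefficients on the left.
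The map $\delta_k \mapsto \delta_{kg}$ is an isomorphism from $M_{gx}$ to $M_x$.
A vector $\xi$ in a $C(X,K)$-module has {\it weight} $x$ if $f\xi = f(x)\xi$ for all $f\in C(X,K)$.
Nonzero vectors with distinct weights are linearly independent.

\begin{lemma}\leavevmode\label{L-basic}
\begin{enumerate}[label=\rm(\roman*)]
\item An element $a\in K[X\rtimes\Gamma ]$ satisfies $a\delta_1 = 0$ in $M_x$ if and only if $a1_U = 0$ for some clopen neighborhood $U$ of $x$.
\item If $x$ has trivial stabilizer then $M_x$ is simple.
\item A finite-dimensional $C(X,K)$-module is the direct sum of its weight spaces, and the projection onto the space of weight $x$
is given by $1_U$ for every sufficiently small clopen neighborhood $U$ of $x$.
\item If $g$ has infinite order and $p$ is a nonzero polynomial over $K$ then $p(u_g )a \neq 0$ for all nonzero $a\in K[X\rtimes\Gamma ]$.
\end{enumerate}
\end{lemma}

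\begin{proof}
For (i), note that $(\sum_g u_g f_g )\delta_1 = \sum_g f_g (x)\delta_g$ and that the $f_g$ are locally constant.
For (ii), a suitable indicator function sends any given nonzero vector to a nonzero multiple of a basis vector, and every basis vector is cyclic.
In (iii) the image of $C(X,K)$ is a finite-dimensional commutative algebra spanned by idempotents, hence a product of copies of $K$,
and every character of $C(X,K)$ is a point evaluation.
Finally, $K[X\rtimes\Gamma ]$ is free as a left $K[\Gamma ]$-module, and hence as a left module over the domain $K[\langle g\rangle ]$, which gives (iv).
\end{proof}

\begin{definition}[\cite{Aus16}]
Let $\Gamma\curvearrowright (X,\mu )$ and $\Lambda\curvearrowright (Y,\nu )$ be free ergodic p.m.p.\ actions.
A {\it bounded stable orbit equivalence} is a measurable bijection $\varphi : U\to V$ between sets $U\subseteq X$ and $V\subseteq Y$ of positive measure
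which carries the normalized restriction of $\mu$ to that of $\nu$, satisfies $\varphi (\Gamma x\cap U) = \Lambda\varphi (x)\cap V$ for a.e.\ $x\in U$,
and admits a constant $C$ such that, for a.e.\ $x\in U$, one has $|h|\leq C|g|$ and $|g|\leq C|h|$ whenever $gx\in U$ and $\varphi (gx) = h\varphi (x)$.
\end{definition}

We will apply the following case of Theorem~A in \cite{Aus16}.

\begin{theorem}[\cite{Aus16}]\label{T-Austin}
If $\varphi : U\to V$ is a bounded stable orbit equivalence between free ergodic p.m.p.\ actions
$\Gamma\curvearrowright (X,\mu )$ and $\Lambda\curvearrowright (Y,\nu )$ of infinite finitely generated amenable groups, then
$h_\mu /\mu (U) = h_\nu /\nu (V)$.
\end{theorem}

\section{Controlled relations}\label{S-controlled}

A {\it path of length $n$} in $\Gamma$ is a sequence $\omega = (\omega_0 ,\dots ,\omega_n )$ with $\omega_0 = 1$ and
$\omega_i \omega_{i-1}^{-1} \in S$ for $i=1,\dots ,n$. As $S$ contains the identity, a path can always be lengthened by repeating its last entry.
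Given an action $\Gamma\curvearrowright X$ and a partition $\cP$ of $X$, the {\it $\cP$-name of $x$ along $\omega$} is the sequence of members of $\cP$
containing the points $\omega_0 x,\dots ,\omega_n x$. For $Z\subseteq X\times Y$ and $Q\subseteq Y$ we write $Z^{-1} (Q)$ for the
set of all $x$ such that $(x,y)\in Z$ for some $y\in Q$.

\begin{definition}\label{D-controlled}
Let $\Gamma\curvearrowright X$ and $\Lambda\curvearrowright Y$ be actions. A closed set $Z\subseteq X\times Y$ is a {\it controlled relation}
if the following hold.
\begin{enumerate}
\item[(C1)] There is a $c\in\N$ such that for all $(x,y)\in Z$ and $s\in S$ there is an $h\in B_c^\Lambda$ with $(sx,hy)\in Z$.
\item[(C2)] For every clopen partition $\cP$ of $X$ there is a clopen partition $\cQ$ of $Y$ with the following property.
For every $\eps > 0$ and all sufficiently large $n$ there is a finite set $W\subseteq\Lambda$ such that, for every path $\omega$ of length $n$ in $\Gamma$
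and every $Q\in\cQ^W$, the points of $Z^{-1} (Q)$ have at most $e^{\eps n}$ different $\cP$-names along $\omega$.
\end{enumerate}
\end{definition}

It will be important that $\cQ$ depends only on $\cP$, while $W$ is allowed to depend on $\eps$ and $n$.
Iterating (C1) shows that for all $(x,y)\in Z$ and $g\in\Gamma$ there is an $h\in\Lambda$ with $|h|\leq c|g|$ and $(gx,hy)\in Z$.

\begin{lemma}\label{L-compose}
Let $\Gamma\curvearrowright X$, $\Lambda\curvearrowright Y$, and $\Gamma' \curvearrowright X'$ be actions, with $\Lambda$ of subexponential growth.
If $Z\subseteq X\times Y$ and $Z' \subseteq Y\times X'$ are controlled relations then so is
\[
P = \{ (x,x' ) : (x,y)\in Z \text{ and } (y,x' )\in Z' \text{ for some } y\in Y \} .
\]
\end{lemma}

\begin{proof}
The set $P$ is closed by compactness, and if $c$ and $c'$ are the constants in (C1) for $Z$ and $Z'$ then $P$ satisfies (C1) with constant $cc'$.

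Let $\cP$ be a clopen partition of $X$. Take $\cQ$ as in (C2) for $Z$ and $\cP$, and then $\cQ'$ as in (C2) for $Z'$ and $\cQ$.
Let $\eps > 0$. Choose $\ell\in\N$ and $W\subseteq\Lambda$ so that the conclusion of (C2) holds for $Z$ with this $\eps$ and with paths of length $\ell$,
taking $\ell$ large enough that $|B_{c\ell}^\Lambda |\leq e^{\eps\ell}$. Let $D$ be the length of some path in $\Lambda$ that visits every element of $W$ and ends at the identity.

Given $n\geq\ell$ put $k = \lceil n/\ell \rceil$ and $m = k(c\ell + D)$, so that $k\ell\leq 2n$ and $n\leq m\leq 2(c+D)n$.
If $n$ is large enough then (C2) for $Z'$, applied with $\eps /(2c+2D)$, provides a finite set $W' \subseteq\Gamma'$ such that for every $Q' \in (\cQ' )^{W'}$
the points of $(Z' )^{-1} (Q' )$ have at most $e^{\eps n}$ different $\cQ$-names along any given path of length $m$.

Fix such a $Q'$ and a path $\omega$ of length $n$ in $\Gamma$, and lengthen $\omega$ to have length $k\ell$.
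For each $x\in P^{-1} (Q' )$ choose a $y\in (Z' )^{-1} (Q' )$ with $(x,y)\in Z$. By (C1) there are $h_0 = 1$ and $h_j \in B_{c\ell}^\Lambda h_{j-1}$
such that
\[
(\omega_{j\ell} x , h_j y)\in Z \qquad (j = 0,\dots ,k-1).
\]
There are at most $e^{\eps k\ell}$ possibilities for the sequence $(h_j )$. For each of them fix a path of length $m$ in $\Lambda$ which visits every element
of $\bigcup_j Wh_j$. The $\cQ$-name of $y$ along this path takes at most $e^{\eps n}$ values, and it determines, for each $j$, the member of $\cQ^W$ containing $h_j y$.
Once this member is known, there are at most $e^{\eps\ell}$ possibilities for the part of the $\cP$-name of $x$ with indices $j\ell ,\dots ,(j+1)\ell$,
since that part is the name of $\omega_{j\ell} x$ along the path $(\omega_{j\ell + i} \omega_{j\ell}^{-1} )_{i=0}^\ell$.
Altogether the points of $P^{-1} (Q' )$ have at most $e^{\eps k\ell} e^{\eps n} e^{\eps k\ell} \leq e^{5\eps n}$ different $\cP$-names along $\omega$. This gives (C2).
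\end{proof}

\section{Positive entropy and finiteness}\label{S-finite}

In this section $\Gamma\curvearrowright X$ is an action of a group of subexponential growth and $P\subseteq X\times X$ is a controlled relation,
with constant $c$ in (C1). For $x\in X$ set
\[
T(x) = \{ g\in\Gamma : (x,gx)\in P \} .
\]
For each $g$ the set of $x$ with $g\in T(x)$ is closed. If $g\in T(x)$ and $s\in S$ then (C1) gives a $t\in B_c$ with $tgs^{-1} \in T(sx)$.
It follows that $\{ x\in X : T(x) \text{ is finite} \}$ is an invariant Borel set.

When $T(x)$ is infinite we can accompany a path with a distant partner, and the next lemma says that this takes little information.
Naming a partner at distance $r$ costs $\log |B_r | = o(r)$, and the partner then stays far away for a number of steps proportional to $r$.

\begin{lemma}\label{L-track}
Let $\mu$ be an invariant Borel probability measure such that $T(x)$ is infinite for $\mu$-a.e.\ $x$. Let $\ell ,R_0 \in\N$ and $\eta > 0$.
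Then there is an integer $R_1 > R_0$ such that, for every $n\in\N$ and every path $\omega$ of length $n\ell$,
there are Borel maps $g_0 ,\dots ,g_{n-1} : X\to\Gamma\sqcup \{ * \}$ satisfying the following:
\begin{enumerate}[label=\rm(\roman*)]
\item if $g_j (x)\neq *$ then $(\omega_{j\ell} x , g_j (x)x)\in P$ and $R_0 \leq d(g_j (x),\omega_{j\ell} )\leq R_1$,
\item $\mu (\{ x : g_j (x) = * \} )\leq\eta$ for every $j$,
\item the map $x\mapsto (g_0 (x),\dots ,g_{n-1} (x))$ takes at most $(6|B_{c\ell}|)^n |B_{R_1}|$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L = 2(c+1)\ell$. By subexponential growth there is an $m_0 \in\N$ such that $|B_{2Lm}|\leq 2^m$ for all $m\geq m_0$, and we may suppose that $Lm_0 \geq 2R_0$.
Choose $r\geq Lm_0$ so large that the set $G$ of all $x$ for which $T(x)$ contains an element $t$ with $Lm_0 \leq |t|\leq r$ has measure at least $1-\eta$.
Put $R_1 = 2r$.

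Given $x$ we define the elements $g_j = g_j (x)$ recursively. Each choice is made by taking the first suitable element in a fixed enumeration of $\Gamma$,
which ensures that the resulting maps are Borel. Let $j<n$ be the least index not yet treated. If $\omega_{j\ell} x\notin G$ then set $g_j = *$.
Otherwise choose a $t\in T(\omega_{j\ell} x)$ with $Lm_0 \leq |t|\leq r$, put $m = \lfloor |t|/L \rfloor \geq m_0$, and set $g_j = t\omega_{j\ell}$.
Then use (C1) to choose successively, for $j < i < \min (j+m,n)$, an element $g_i \in B_{c\ell} g_{i-1}$ with $(\omega_{i\ell} x , g_i x)\in P$.
We call the set of indices $i$ with $j\leq i < \min (j+m,n)$ a {\it run}.

From one index of a run to the next the distance $d(g_i ,\omega_{i\ell} )$ changes by at most $(c+1)\ell = L/2$.
It therefore stays between $|t|/2$ and $3|t|/2$, which gives (i). Since $g_j (x) = *$ implies $\omega_{j\ell} x\notin G$, we have (ii).

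For (iii), there are at most $3^n$ ways of classifying the indices as starred, initial in a run, or noninitial in a run,
and at most $|B_{c\ell}|^n$ possibilities for the increments $g_i g_{i-1}^{-1}$ within runs. It remains to specify the element $t$ for each run.
A run which does not contain $n-1$ has cardinality $m$, and $|t| < L(m+1)\leq 2Lm$, so that there are at most $2^m$ possibilities for its $t$.
These runs contribute a factor of at most $2^n$ in total. A run containing $n-1$ contributes a factor of at most $|B_{R_1}|$.
\end{proof}

\begin{theorem}\label{T-finite}
Let $\mu$ be an ergodic invariant Borel probability measure with $h_\mu > 0$. Then $T(x)$ is finite for $\mu$-a.e.\ $x$.
\end{theorem}

\begin{proof}
Suppose not. Then by ergodicity $T(x)$ is infinite for a.e.\ $x$. Let $\cP$ be a clopen partition of $X$. We will show that $h_\mu (\cP ) = 0$,
which contradicts $h_\mu > 0$ since $\cP$ is arbitrary.

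Take $\cQ$ as in (C2) and let $\eps > 0$. We choose constants in the following order:
\begin{enumerate}[label=(\alph*)]
\item $\delta\in (0,1)$ with $\delta\log |\cQ |\leq\eps$,
\item $M\in\N$ with $(1-\delta /4)^M \leq\eps$,
\item $\ell\in\N$ with $M\log (6|B_{c\ell}|)\leq\eps\ell$, together with a ball $W = B_w$ such that the conclusion of (C2) holds for $\eps$ and paths of length $\ell$,
\item $\sigma\in\N$ with $|B_{\sigma + w}|\leq 2|B_\sigma |$.
\end{enumerate}
Subexponential growth makes (c) and (d) possible. Now apply Lemma~\ref{L-track} $M$ times with $\eta = \eps /M$ to obtain
pairs $R_0^{(i)} < R_1^{(i)}$ for $i=1,\dots ,M$, where $R_0^{(1)} = 1$ and $R_0^{(i+1)} = R_1^{(i)} + 2\sigma + 1$. Write $R = R_1^{(M)}$.

Let $F = B_\rho$ be one of the balls in \eqref{E-balls}, large enough that $|F|\geq\ell$ and that the set $F^+ = B_{\rho + R + w}$ satisfies $|F^+ |\leq 2|F|$.
Traversing a spanning tree of $F$ gives a path $\omega$ with image $F$ whose length we may take to be $n\ell$ for some $n$ with $n\ell\leq 3|F|$.
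Let $g_j^{(i)}$ for $0\leq j<n$ and $1\leq i\leq M$ be the maps that the $M$ applications of Lemma~\ref{L-track} associate to $\omega$.
By the choice of radii, for each $x$ and $j$ those elements $g_j^{(1)} (x),\dots ,g_j^{(M)} (x)$ which are not $*$ lie at distance greater than $2\sigma$ from one another.

Form a random set $\Pi\subseteq\Gamma$ by including each element independently with probability $\delta /(2|B_\sigma |)$.
Say that $g\in\Gamma$ is {\it covered} if $B_\sigma g$ meets $\Pi$. This has probability at least $1-e^{-\delta /2} \geq\delta /4$,
and these events are independent for elements at mutual distance greater than $2\sigma$. Put $E = F^+ \cap B_{\sigma + w} \Pi$.
By (d) the expected cardinality of $E$ is at most $\delta |F^+ |\leq 2\delta |F|$.

Say that the index $j$ is {\it lost at $x$} if none of $g_j^{(1)} (x),\dots ,g_j^{(M)} (x)$ is a covered element of $\Gamma$, and let $N(x)$ be the number of indices lost at $x$.
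For each $j$ the set of $x$ at which one of these $M$ elements is $*$ has measure at most $\eps$, and for any other $x$ the index $j$ is lost
with probability at most $\eps$, by (b). Hence $\int N\,d\mu$ has expectation at most $2\eps n$. By Markov's inequality we can fix a set $\Pi$ for which
\[
|E|\leq 6\delta |F| \quad\text{and}\quad \int_X N\,d\mu\leq 6\eps n .
\]

Let $\cG$ be the partition of $X$ generated by all of the maps $g_j^{(i)}$. By Lemma~\ref{L-track}(iii) and (c), and by (a), we have
\[
H_\mu (\cG )\leq\eps n\ell + M\log |B_R | \quad\text{and}\quad H_\mu (\cQ^E )\leq 6\eps |F| .
\]
Let $A$ be a member of $\cG\vee\cQ^E$. The set of lost indices is the same at all points of $A$. Suppose that $j$ is not lost there, and let $g$ be a covered
element which is the constant value on $A$ of one of the maps $g_j^{(i)}$. Then $Wg\subseteq E$, and so $gA$ is contained in a single member of $\cQ^W$.
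Since $(\omega_{j\ell} x , gx)\in P$ for all $x\in A$, condition (C2) shows that the part of the $\cP$-name of $x$ along $\omega$ with indices $j\ell ,\dots ,(j+1)\ell$
takes at most $e^{\eps\ell}$ values as $x$ ranges over $A$. If $j$ is lost then this part takes at most $|\cP |^{\ell + 1} \leq |\cP |^{2\ell}$ values.
As $\omega$ has image $F$ we obtain
\[
H_\mu (\cP^F \mid \cG\vee\cQ^E )\leq\eps n\ell + 2\ell\log |\cP | \int_X N\,d\mu\leq\eps n\ell (1 + 12\log |\cP |) .
\]
Adding the three estimates and using $n\ell\leq 3|F|$ yields
\[
H_\mu (\cP^F )\leq\eps (12 + 36\log |\cP |)|F| + M\log |B_R | .
\]
The numbers $M$ and $R$ do not depend on $F$. Letting $F$ run through the balls in \eqref{E-balls} gives $h_\mu (\cP )\leq\eps (12 + 36\log |\cP |)$,
and since $\eps$ was arbitrary we conclude that $h_\mu (\cP ) = 0$.
\end{proof}

\begin{remark}
The diagonal of $X\times X$ is a controlled relation, and for it $T(x)$ is the stabilizer of $x$. In this case Theorem~\ref{T-finite} reduces to
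the fact that positive entropy forces stabilizers to be finite, which is known for all sofic groups \cite{Mey16}.
\end{remark}

\section{Point modules}\label{S-modules}

For this section and for Lemma~\ref{L-measure} we fix actions $\Gamma\curvearrowright X$ and $\Lambda\curvearrowright Y$ of groups of subexponential growth
and a $K$-algebra isomorphism between their skew group rings. We use the isomorphism to regard these as a single algebra $\mathcal R$.
The canonical group elements are written $u_g$ for $g\in\Gamma$ and $v_h$ for $h\in\Lambda$, and we treat $X$ and $Y$ as disjoint.
For $x\in X$ and $y\in Y$ we write
\begin{align*}
x\to y &\quad\text{if } 1_V 1_U \neq 0 \text{ for all clopen sets } U\ni x \text{ and } V\ni y , \\
y\to x &\quad\text{if } 1_U 1_V \neq 0 \text{ for all clopen sets } U\ni x \text{ and } V\ni y .
\end{align*}
The two definitions are interchanged when the roles of the actions are reversed. Note that the nonvanishing of $1_V 1_U$ persists when $U$ and $V$ are enlarged.

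\begin{lemma}\label{L-arrow}
The sets $\{ (x,y) : x\to y \}\subseteq X\times Y$ and $\{ (y,x) : y\to x \}\subseteq Y\times X$ are controlled relations.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the first set, which is clearly closed.

Choose $c\in\N$ so that for each $s\in S$ we can write $u_s^{-1} = \sum_{|h|\leq c} v_h^{-1} f_{s,h}$ with $f_{s,h} \in C(Y,K)$.
Suppose that $x\to y$ and let $s\in S$. For clopen sets $U\ni x$ and $V\ni y$ we have
\[
0\neq 1_V 1_U u_s^{-1} = 1_V u_s^{-1} 1_{sU} = \sum_{|h|\leq c} v_h^{-1} f_{s,h} 1_{hV} 1_{sU} ,
\]
so that $1_{hV} 1_{sU} \neq 0$ for some $h\in B_c^\Lambda$. As $U$ and $V$ shrink along neighborhood bases some $h$ occurs infinitely often, and for this $h$ we have $sx\to hy$.
This proves (C1).

Let $\cP$ be a clopen partition of $X$, and let $\mathcal F$ be the finite set consisting of the elements $u_s$ for $s\in S$ and the indicator functions of the members of $\cP$.
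Choose $k\in\N$ and a clopen partition $\cQ$ of $Y$ such that every element of $\mathcal F$ has the form $\sum_{|h|\leq k} f_h v_h$ with each $f_h$ constant on the members of $\cQ$.
Since $(fv_h )(f' v_{h'} ) = f\cdot (f' \circ h^{-1} )v_{hh'}$, a product of $j$ elements of $\mathcal F$ has the form $\sum_{|h|\leq jk} f_h v_h$ with each $f_h$ constant on the members of $\cQ^{B_{jk}}$.

Let $\omega$ be a path of length $n$ in $\Gamma$, and put $s_i = \omega_i \omega_{i-1}^{-1}$. If $U$ is the set of points with a given $\cP$-name $(P_0 ,\dots ,P_n )$ along $\omega$ then
\[
1_U = u_{s_1}^{-1} \cdots u_{s_n}^{-1}\, 1_{P_n} u_{s_n} 1_{P_{n-1}} \cdots u_{s_1} 1_{P_0} ,
\]
a product of $3n+1$ elements of $\mathcal F$. Set $W = B_{(3n+1)k}^\Lambda$ and let $Q\in\cQ^W$. Then $1_Q 1_U$ lies in the $K$-linear span of the elements $1_Q v_h$ for $h\in W$.
The idempotents $1_U$ associated to different names are orthogonal, so that those elements $1_Q 1_U$ which are nonzero are linearly independent, as one sees by multiplying a linear relation
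on the right by each $1_U$ in turn. Thus $1_Q 1_U \neq 0$ for at most $|W|$ names. If $x\in U$, $y\in Q$, and $x\to y$ then $1_Q 1_U \neq 0$.
Since $|W|\leq e^{\eps n}$ for any given $\eps > 0$ once $n$ is large, (C2) follows.
\end{proof}

By Lemma~\ref{L-compose} the set $P$ of all $(x,x' )\in X\times X$ such that $x\to y\to x'$ for some $y\in Y$ is a controlled relation.
Define $T(x)$ in terms of this $P$ as in Section~\ref{S-finite}, and write $X_0$ for the invariant Borel set of all $x\in X$ such that $T(x)$ is finite.
Define $Y_0 \subseteq Y$ in the same way with the roles of the two actions reversed.
From now on we assume in addition that all point stabilizers of both actions are torsion-free.

\begin{proposition}\label{P-module}
Let $x\in X_0$. Then $x$ has trivial stabilizer, and there is a $y\in Y$ with trivial stabilizer such that the $\mathcal R$-modules $M_x$ and $M_y$ are isomorphic.
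\end{proposition}

\begin{proof}
We work in $M_x$. Let $g\in\Gamma$, and suppose that for some clopen set $V\subseteq Y$ the coefficient of $\delta_g$ in $1_V \delta_1$ is nonzero.
This coefficient is a finitely additive function of $V$, and so by repeated subdivision we can find clopen sets $V_1 \supseteq V_2 \supseteq\dots$ with diameters tending to zero
for each of which it is nonzero. Let $y$ be the point in their intersection. For clopen sets $U\ni x$ and $U' \ni gx$ the coefficient of $\delta_g$ in $1_{U'} 1_{V_n} 1_U \delta_1$ is nonzero,
and so $x\to y\to gx$. This shows that
\begin{equation}\label{E-support}
C(Y,K)\delta_1 \subseteq \operatorname{span} \{ \delta_g : g\in T(x) \} .
\end{equation}
In particular $(x,x)\in P$, so that $T(x)$ contains the stabilizer of $x$. This stabilizer is then finite and torsion-free, hence trivial,
and $M_x$ is simple by Lemma~\ref{L-basic}(ii).

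By \eqref{E-support} the $C(Y,K)$-module $C(Y,K)\delta_1$ is finite-dimensional. By Lemma~\ref{L-basic}(iii) there are thus a point $y\in Y$ and a clopen set $V\ni y$ such that
$\xi = 1_V \delta_1$ is a nonzero vector of weight $y$. For all clopen sets $U\ni x$ and $V' \ni y$ we have $1_V 1_{V'} 1_U \delta_1 = \xi$, and so $x\to y$.
If $\zeta\in M_x$ is any vector of weight $y$ in which $\delta_g$ occurs with nonzero coefficient, then $1_{U'} 1_{V'} \zeta = 1_{U'} \zeta\neq 0$ for all clopen sets $U' \ni gx$ and $V' \ni y$,
so that $y\to gx$ and $g\in T(x)$. Hence the space of vectors of weight $y$ is finite-dimensional.

Suppose that $hy = y$ for some $h\neq 1$. Then $h$ has infinite order. As $v_h$ preserves the space of weight $y$, there is a nonzero polynomial $p$ with $p(v_h )1_V \delta_1 = p(v_h )\xi = 0$.
By Lemma~\ref{L-basic}(i) we have $p(v_h )1_V 1_U = 0$ for some clopen set $U\ni x$, and Lemma~\ref{L-basic}(iv), applied to the action of $\Lambda$, gives $1_V 1_U = 0$. This contradicts $x\to y$.
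Therefore $y$ has trivial stabilizer.

The vectors $v_h \xi$ for $h\in\Lambda$ have distinct weights $hy$, and so they are linearly independent. They span a nonzero submodule, which by simplicity is $M_x$.
Thus $\delta_h \mapsto v_h \xi$ defines an isomorphism $M_y \to M_x$.
\end{proof}

For $z\in X\sqcup Y$ write $\Sigma (z) = \{ z' : z\to z' \}$.

\begin{lemma}\label{L-match}
The actions on $X_0$ and $Y_0$ are free, and there is a bijection between the $\Gamma$-orbits in $X_0$ and the $\Lambda$-orbits in $Y_0$ with the following property.
If $O\subseteq X_0$ is matched with $O' \subseteq Y_0$ then there is an $\mathcal R$-module with two bases $(e_x )_{x\in O}$ and $(e_y )_{y\in O'}$, each vector $e_z$ having weight $z$,
such that $u_g e_x = e_{gx}$ and $v_h e_y = e_{hy}$. For $z\in O\sqcup O'$ the set $\Sigma (z)$ consists of the indices which occur when $e_z$ is expanded in the other basis.
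In particular it is finite and nonempty.
\end{lemma}

\begin{proof}
Let $x\in X_0$ and take $y$ as in Proposition~\ref{P-module}. The module $M_x \cong M_y$ has two bases of the required kind, indexed by $O = \Gamma x$ and $O' = \Lambda y$.
Let $x' \in O$. The module is isomorphic to $M_{x'}$ in such a way that $e_{x'}$ corresponds to $\delta_1$. By Lemma~\ref{L-basic}(i), a point $y' \in Y$ therefore satisfies $x' \to y'$ if and only if
$1_V e_{x'} \neq 0$ for every clopen set $V\ni y'$. This happens exactly when $y' \in O'$ and $e_{y'}$ occurs in $e_{x'}$. The same argument describes $\Sigma (y' )$ for $y' \in O'$.

In particular there are only finitely many $y''$ such that $y\to x' \to y''$ for some $x'$, and as $y$ has trivial stabilizer this shows that $O' \subseteq Y_0$.
The orbits $O$ and $O'$ determine one another, since $O'$ is the set of weights of $M_x$ for $C(Y,K)$ and $O$ is the set of weights of $M_y$ for $C(X,K)$.
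By symmetry every orbit in $Y_0$ arises in this way.
\end{proof}

\section{Invariance of entropy}\label{S-entropy}

Let $\mathcal E$ be the equivalence relation on $X_0 \sqcup Y_0$ whose classes are the unions $O\sqcup O'$ of matched orbits. It is a countable Borel equivalence relation,
since $x\in X_0$ and $y\in Y_0$ are equivalent if and only if $gx\to y$ for some $g\in\Gamma$.

\begin{lemma}\label{L-measure}
Let $\mu$ be an ergodic $\Gamma$-invariant Borel probability measure on $X_0$. Then there is a unique Borel measure $\nu$ on $Y_0$ such that $\mu + \nu$ is $\mathcal E$-invariant.
It is an ergodic $\Lambda$-invariant probability measure, and there is a bounded stable orbit equivalence $\varphi : U\to V$ between $\Gamma\curvearrowright (X,\mu )$ and
$\Lambda\curvearrowright (Y,\nu )$ with $\mu (U) = \nu (V)$.
\end{lemma}

\begin{proof}
Both $X_0$ and $Y_0$ meet every $\mathcal E$-class. An invariant measure on such a complete section extends uniquely to an invariant $\sigma$-finite measure on the whole space,
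and the extension of an ergodic measure is ergodic (see Section~3 of \cite{DJK94}). This gives the existence and uniqueness of $\nu$, and shows that it is nonzero, $\Lambda$-invariant, and ergodic.

We next compute $\nu (Y_0 )$. By the theorem of Ornstein and Weiss \cite{OrnWei80}, after discarding an $\mathcal E$-invariant null set the orbit equivalence relation on $X_0$ is the union of an increasing sequence of
Borel equivalence relations $\mathcal E_n$ with finite classes. Let $Y_n$, for $n\geq 1$, be the set of $y\in Y_0$ such that $\Sigma (y)$ lies in a single $\mathcal E_n$-class. These sets increase to $Y_0$.
For an $\mathcal E_n$-class $C$, the vectors $e_y$ with $\Sigma (y)\subseteq C$ are linearly independent and lie in the span of $\{ e_x : x\in C \}$, and so there are at most $|C|$ of them.
Using Borel linear orders on $X$ and $Y$ we thus obtain a Borel injection $Y_n \to X_0$ whose graph lies in $\mathcal E$. Hence $\nu (Y_n )\leq 1$ for all $n$, and so $\nu (Y_0 )\leq 1$.
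Now that $\nu$ is known to be finite, the same argument with the roles reversed gives $\mu (X_0 )\leq\nu (Y_0 )$. Therefore $\nu (Y_0 ) = 1$.

By the Lusin--Novikov theorem (Theorem~18.10 of \cite{Kec95}) there is a Borel map $\varphi : X_0 \to Y_0$ with $\varphi (x)\in\Sigma (x)$ for all $x$. This map is countable-to-one, so that by the same theorem $X_0$ is a countable union of Borel sets
on which it is injective. Since the sets $\Sigma (z)$ are finite, we can find a $\rho\in\N$ and a Borel set $U\subseteq X_0$ of positive measure such that $\varphi$ is injective on $U$ and
\[
\Sigma (x)\subseteq B_\rho^\Lambda \varphi (x) \quad\text{and}\quad \Sigma (\varphi (x))\subseteq B_\rho^\Gamma x \qquad\text{for all } x\in U .
\]
Put $V = \varphi (U)$. The graph of $\varphi$ lies in $\mathcal E$, and so $\varphi$ carries $\mu |_U$ to $\nu |_V$ and maps $\Gamma x\cap U$ onto $\Lambda\varphi (x)\cap V$.

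It remains to verify boundedness. Choose $c\in\N$ such that $u_s \in\sum_{|h|\leq c} v_h C(Y,K)$ for every generator $s$ of $\Gamma$ and
$v_t \in\sum_{|g|\leq c} u_g C(X,K)$ for every generator $t$ of $\Lambda$. Since $e_{gx} = u_g e_x$ and $e_{hy} = v_h e_y$, Lemma~\ref{L-match} gives
\[
\Sigma (gx)\subseteq B_{c|g|}^\Lambda \Sigma (x) \quad\text{and}\quad \Sigma (hy)\subseteq B_{c|h|}^\Gamma \Sigma (y)
\]
for all $x\in X_0$ and $y\in Y_0$. Suppose that $x,gx\in U$ and $\varphi (gx) = h\varphi (x)$. Then $h\varphi (x)\in\Sigma (gx)\subseteq B_{c|g|+\rho}^\Lambda \varphi (x)$,
and so $|h|\leq c|g| + \rho$ by freeness. On the other hand the nonempty set $\Sigma (h\varphi (x)) = \Sigma (\varphi (gx))$ is contained in both $B_{c|h|+\rho}^\Gamma x$ and $B_\rho^\Gamma gx$,
and so $|g|\leq c|h| + 2\rho$. As $g = 1$ if and only if $h = 1$, the constant $C = c+2\rho$ has the required property.
\end{proof}

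\begin{theorem}\label{T-main}
Let $\Gamma\curvearrowright X$ and $\Lambda\curvearrowright Y$ be actions of infinite finitely generated groups of subexponential growth on totally disconnected compact metrizable spaces,
and suppose that all point stabilizers are torsion-free. Let $K$ be a field, and suppose that $K[X\rtimes\Gamma ]$ and $K[Y\rtimes\Lambda ]$ are isomorphic as $K$-algebras.
Then there is a bijection $\mu\mapsto\nu$ between the ergodic invariant Borel probability measures of positive entropy on $X$ and those on $Y$ such that
the actions $\Gamma\curvearrowright (X,\mu )$ and $\Lambda\curvearrowright (Y,\nu )$ are free and boundedly stably orbit equivalent and satisfy $h_\mu = h_\nu$. In particular,
\[
\htopol (\Gamma ,X) = \htopol (\Lambda ,Y) .
\]
\end{theorem}

\begin{proof}
Let $\mu$ be ergodic with $h_\mu > 0$. By Lemmas~\ref{L-arrow} and \ref{L-compose} and Theorem~\ref{T-finite} we have $\mu (X_0 ) = 1$. Let $\nu$ be the measure given by Lemma~\ref{L-measure}.
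Both p.m.p.\ actions are free by Lemma~\ref{L-match}, and $h_\nu = h_\mu$ by Theorem~\ref{T-Austin}. The same construction assigns to each ergodic measure of positive entropy on $Y$ one on $X$,
and the two assignments are mutually inverse by the uniqueness in Lemma~\ref{L-measure}. The final assertion follows from the variational principle.
\end{proof}

When the topological entropy is nonzero, it follows that the number of ergodic measures of maximal entropy is also an invariant of the algebra.
If moreover $\Gamma = \Z^d$ and $\Lambda = \Z^{d'}$, then Theorem~B of \cite{Aus16} shows that $d = d'$ and that corresponding measures are Kakutani equivalent.

\begin{remark}
For minimal topologically free actions an isomorphism of rings is enough. In this case both algebras have center $K$, so that a ring isomorphism restricts to an automorphism of $K$,
and we can make it $K$-linear by composing it with the ring automorphism that applies the inverse of this automorphism to the values of all functions.
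\end{remark}

\begin{corollary}\label{C-matrix}
Let $\Gamma\curvearrowright X$ and $\Lambda\curvearrowright Y$ be actions of infinite finitely generated groups of subexponential growth with torsion-free point stabilizers, and let $m,n\in\N$.
If the algebra of $m\times m$ matrices over $K[X\rtimes\Gamma ]$ is isomorphic to the algebra of $n\times n$ matrices over $K[Y\rtimes\Lambda ]$, then
$\htopol (\Gamma ,X)/m = \htopol (\Lambda ,Y)/n$.
\end{corollary}

\begin{proof}
The first matrix algebra is the skew group ring of the product action of $\Gamma\times\Z /m\Z$ on $X\times\Z /m\Z$, where $\Z /m\Z$ acts on itself by translation.
This action has the same point stabilizers as $\Gamma\curvearrowright X$, and computing along F{\o}lner sets of the form $F\times\Z /m\Z$ shows that its entropy is $\htopol (\Gamma ,X)/m$.
The same applies to the second algebra, and so we can invoke Theorem~\ref{T-main}.
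\end{proof}

\begin{example}
Let $d\geq 2$. For every $\lambda\in (0,\infty )$ there is an expansive topologically free minimal action of $\Z^d$ on the Cantor set with entropy $\lambda$ (Section~8 of \cite{KerTuc23}).
Its skew group ring $A_\lambda$ is finitely generated and simple \cite{Nek16}. By Corollary~\ref{C-matrix}, over every field the algebras $A_\lambda$ are pairwise nonisomorphic,
and no $A_\lambda$ is isomorphic to a proper matrix algebra over itself.
\end{example}

If $N$ is a countable torsion abelian group then its dual $\widehat{N}$ is a totally disconnected compact metrizable group, and the Fourier transform identifies $\C [N]$ with
the algebra of locally constant functions on $\widehat{N}$. For an action of $\Gamma$ on $N$ by automorphisms we thus have $\C [N\rtimes\Gamma ]\cong\C [\widehat{N} \rtimes\Gamma ]$,
with a group algebra on the left and a skew group ring on the right. Theorem~\ref{T-main} then gives the following.

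\begin{corollary}
Let $\Gamma$ and $\Lambda$ be nontrivial finitely generated torsion-free groups of subexponential growth which act by automorphisms on countable torsion abelian groups $N$ and $N'$.
If the complex group algebras of $N\rtimes\Gamma$ and $N' \rtimes\Lambda$ are isomorphic then the dual actions $\Gamma\curvearrowright\widehat{N}$ and $\Lambda\curvearrowright\widehat{N'}$ have the same entropy.
\end{corollary}

We close with two examples concerning the hypotheses.

\begin{example}\label{E-torsion}
Suppose that $K$ does not have characteristic $2$.
\begin{enumerate}[label=(\roman*)]
\item Let $\Gamma\curvearrowright X$ be an action with entropy $\lambda\in (0,\infty )$, and extend it to $\Gamma\times\Z /2\Z$ by letting the second factor act trivially.
The extended action has entropy $\lambda /2$. Its skew group ring is the product of two copies of $K[X\rtimes\Gamma ]$, which is also the skew group ring of the action of $\Gamma$ on $X\sqcup X$,
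and this action has entropy $\lambda$. Thus Theorem~\ref{T-main} fails if the stabilizers are allowed to have torsion.
\item The group algebra of the lamplighter group $(\Z /2\Z )\wr\Z$ is both the skew group ring of its action on a single point $y$ and the skew group ring of the full shift $\Z\curvearrowright\{ 0,1 \}^{\Z}$.
Here $x\to y$ for every $x$, and (C2) is false. Thus Lemma~\ref{L-arrow} fails for groups of exponential growth.
\end{enumerate}
\end{example}

The action of the lamplighter group in (ii) is very far from being free, and so the following remains open.

\begin{question}\label{Q-exp}
Do free actions of finitely generated amenable groups of exponential growth have the same topological entropy whenever their skew group rings are isomorphic?
\end{question}

\end{document}
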